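\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[linktocpage=true]{hyperref}
\allowdisplaybreaks

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\bga}{{\boldsymbol\gamma}}
\newcommand{\bE}{\mathbf E}
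\newcommand{\ca}{\mathcal A}
\newcommand{\co}{\mathcal O}
\newcommand{\DL}{\mathcal D\Lambda}
\newcommand{\DHall}{\mathcal D\widetilde{\mathcal H}}
\newcommand{\hs}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Deformed and periodic Hall-Littlewood functions]{Deformed and periodic Hall-Littlewood functions and derived Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 16G20, 20C08}
\keywords{Derived Hall algebras, spherical Hecke algebras, double Hall-Littlewood functions, Pieri rules}

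\begin{abstract}
Chen, Lu and Ruan identified the natural basis of the derived Hall algebra of the root category of the Jordan quiver with the double Hall-Littlewood (HL) functions. We show that their theorem is the fibre at $u=0$ of a one-parameter family of isomorphisms. On the Hall side, the deformed product counts triples of submodules, weighted by their failure to be distributive. On the symmetric function side, the deformed basis is built by explicit creation operators, and we find its Pieri rules. At $u=q^{-N}$ the basis elements with more than $N$ summands span an ideal, and the quotient is the whole spherical Hecke algebra of $\GL_N$. It follows that derived Hall polynomials are limits of normalized classical Hall polynomials, with a sharp rate of convergence. We also extend the undeformed theorem from period two to every period.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
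\tableofcontents

\section{Introduction}

\subsection{Hall algebras and spherical Hecke algebras}

The classical theory in \cite{Mac95} relates three algebras with distinguished bases. The Hall algebra of the Jordan quiver is the ring of symmetric functions, with isomorphism classes corresponding to Hall-Littlewood (HL) functions. Its quotient by the span of the modules with more than $N$ indecomposable summands is the positive part of the spherical Hecke algebra of $\GL_N$ over a local field. The double cosets of the whole Hecke algebra are indexed by pairs of partitions, namely the positive and the negative entries of a dominant weight.

\subsection{Derived Hall algebras of the Jordan quiver}

Pairs of partitions also index the objects $S^{(\la)}\oplus S^{(\mu)}[1]$ of the root category of the Jordan quiver. Hall algebras were attached to derived categories by To\"en \cite{T06}, to odd-periodic categories by Xu and Chen \cite{XC13}, and to root categories by Chen, Lu and Ruan \cite{CLR25}. Zhang \cite{Zh23} constructed extended derived Hall algebras of every finite period.

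In \cite{CLR26}, Chen, Lu and Ruan defined double HL functions $V_{\la,\mu}$ by raising and lowering operators. Their main theorem \cite[Theorem C]{CLR26} says that
\begin{equation}\label{eq:CLR}
[S^{(\la)}\oplus S^{(\mu)}[1]]\longmapsto q^{|\la|+n(\la)+n(\mu)}V_{\la,\mu}
\end{equation}
is an isomorphism from the derived Hall algebra of the root category over $\mathbb F_q$ to the ring of double symmetric functions at $t=q^{-1}$. The analogue in period one, which gives the $\imath$HL functions, is due to Lu, Ruan and Wang \cite{LRW25}. For the bounded derived category, Shimoji and Yanagida \cite{SY18} showed that power sums in adjacent degrees generate a Heisenberg algebra.

\subsection{The goal}

We strengthen \eqref{eq:CLR} in two directions. First, we deform both of its sides by a parameter $u$. The deformed isomorphism is \eqref{eq:CLR} at $u=0$, and it induces the Satake isomorphism of $\GL_N$ at $u=q^{-N}$. This supplies the third algebra of the classical theory in the double setting. Second, we prove one theorem for all periods which contains both \eqref{eq:CLR} and the isomorphism of \cite{LRW25}. The parameter $u$ is introduced only in period two.

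\subsection{Symmetric functions with a rank parameter}

Treating the rank as a parameter is an established idea. It underlies the lifted Koornwinder polynomials of Rains \cite{Ra05} and the Jack-Laurent functions of Sergeev and Veselov \cite{SV15}. Awata, Kanno, Mironov and Morozov \cite{AKMM19} observed that Macdonald polynomials of composite weights depend rationally on $t^N$ and simplify in a limit of this parameter. Large rank limits for such weights in the HL setting go back to Stanley \cite{St84} and Brylinski \cite{Br89}. Our creation operators are a two-term modification of Jing's vertex operators \cite{J91}. Vertex operators for a $t$-analogue of Koike's universal characters, without a rank parameter, were studied by Wang and Li \cite{WL17}.

On the Hall side, we remove the rank by counting finite configurations up to isomorphism. This is in the spirit of the Farahat-Higman algebras of Kannan and Ryba \cite{KR21} and of Knop's tensor envelopes \cite{Kn07}. To our knowledge, the resulting deformation of the derived Hall algebra and its relation to spherical Hecke algebras are new.

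\subsection{Main results}

Let $\DL_{t,u}=\Z[t^{\pm1},u][v_1^\pm,v_2^\pm,\dots]$. In Definition~\ref{def:V} we construct elements $V_{\la,\mu}(u)$ of this ring. Let $\ev_N$ be the specialization which sends $u$ to $t^N$ and $v_r^\pm$ to the one-row HL polynomial $q_r(x_1^{\pm1},\dots,x_N^{\pm1};t)$. For $N\ge\ell(\la)+\ell(\mu)$ write
\[
[\la,\mu]_N=(\la_1,\la_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\Z^N.
\]
The remaining notation is that of \cite{Mac95} and is recalled in \S\ref{ss:HL}.

\begin{mainthm}[Propositions \ref{prop:zero}, \ref{prop:basis}, Theorem \ref{thm:ev}]
The $V_{\la,\mu}(u)$ form a $\Z[t^{\pm1},u]$-basis of $\DL_{t,u}$, and $V_{\la,\mu}(0)=V_{\la,\mu}$. For every $N\ge0$,
\[
\ev_NV_{\la,\mu}(u)=\begin{cases}b_\la b_\mu P_{[\la,\mu]_N}(x_1,\dots,x_N;t)&\text{if }\ell(\la)+\ell(\mu)\le N,\\0&\text{otherwise.}\end{cases}
\]
\end{mainthm}

Set
\begin{equation}\label{eq:eps}
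\varepsilon_u(i,j)=\prod_{i\le k<j}(1-t^{-k}u),
\end{equation}
which is $1$ if $j\le i$. At $u=0$ the next result is \cite[Theorems A and B]{CLR26}.

\begin{mainthm}[Pieri rules, Theorems \ref{thm:hor}, \ref{thm:ver}]
Write $\ell=\ell(\la)+\ell(\mu)$ in each summand. Then
\begin{align*}
V_{\rho,\nu}(u)\,v_r^+&=\sum_{a+b=r}\ \sum_{\mu\hs a\nu,\ \rho\hs b\la}\varepsilon_u\big(\ell,\ell(\rho)+\ell(\nu)\big)\,\varphi_{\nu/\mu}\psi_{\la/\rho}\,V_{\la,\mu}(u),\\
V_{\rho,\nu}(u)\,V_{(1^r),\emptyset}(u)&=\sum_{a+b=r}\sum_{\la,\mu}\varepsilon_u\big(\ell,\ell(\la)+\ell(\nu)\big)\,\frac{b_\rho}{b_\la}\varphi_r f^\la_{\rho,(1^a)}f^\nu_{\mu,(1^b)}\,V_{\la,\mu}(u).
\end{align*}
The rules for $v_r^-$ and $V_{\emptyset,(1^r)}(u)$ follow by exchanging the two partitions.
\end{mainthm}

Two submodules $E_1,E_2$ of a module determine an object of the root category,
\begin{equation}\label{eq:pos}
\pos(E_1,E_2)=E_1/(E_1\cap E_2)\ \oplus\ \big(E_2/(E_1\cap E_2)\big)[1].
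\end{equation}
For objects $X,Y,Z$ we define, with $t=q^{-1}$,
\begin{equation}\label{eq:Gu}
G_{XY}^Z(u)=a_Xa_Y\sum_{\bE}\frac{u^{\delta(\bE)}\,\varepsilon_u\big(\ell(Z),\ell(E)\big)}{|\Aut\bE|}.
\end{equation}
The sum runs over isomorphism classes of modules $E$ with three submodules $E_1,E_2,E_3$, having sum $E$ and intersection $0$, such that $\pos(E_1,E_2)\cong X$, $\pos(E_2,E_3)\cong Y$ and $\pos(E_1,E_3)\cong Z$. Here $\ell$ counts indecomposable summands, $a_{X_0\oplus X_1[1]}=|\Aut X_0||\Aut X_1|$, and
\begin{equation}\label{eq:delta}
\delta(\bE)=\dim\frac{E_1\cap(E_2+E_3)}{(E_1\cap E_2)+(E_1\cap E_3)}.
\end{equation}
Let $\DHall(u)$ be the $\Q[u]$-algebra with structure constants \eqref{eq:Gu}. Our main theorem is the following.

\begin{mainthm}[Theorem \ref{thm:iso}]\label{C}
\leavevmode
\begin{enumerate}
\item At $t=q^{-1}$ there is a $\Q[u]$-algebra isomorphism $\Phi_u:\DHall(u)\to\Q[u][v_1^\pm,v_2^\pm,\dots]$ with
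\[
\Phi_u\big([S^{(\la)}\oplus S^{(\mu)}[1]]\big)=q^{|\la|+n(\la)+n(\mu)}V_{\la,\mu}(u).
\]
\item The fibre at $u=0$ is the derived Hall algebra of the root category with its natural basis, and $\Phi_0$ is \eqref{eq:CLR}.
\item At $u=q^{-N}$ the classes $[X]$ with $\ell(X)>N$ span an ideal. The quotient is the spherical Hecke algebra of $\GL_N(\mathbb F_q((\pi)))$, on which $\Phi_u$ induces the Satake isomorphism.
\end{enumerate}
\end{mainthm}

In particular, the derived Hall numbers, which are defined by counting triangles, also count distributive triples of submodules. They are moreover limits of normalized classical Hall numbers. Corollary~\ref{cor:cong} makes this precise by a congruence with sharp exponent.

Finally, let $m\in\{1,2,\dots,\infty\}$. In \S\ref{ss:Giambelli} we define an algebra $\mathcal D_m\Lambda$ over $\Z[t][\theta_i\mid i\in\Z_m]$ by generators and relations. Raising and lowering operators give elements $W_\bla$ in it, indexed by $m$-tuples of partitions.

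\begin{mainthm}[Theorems \ref{thm:W}, \ref{thm:periodic}]\label{D}
The $W_\bla$ form a basis of $\mathcal D_m\Lambda$, with products given by \eqref{eq:WW}. The extended $m$-periodic derived Hall algebra of the Jordan quiver is isomorphic to the specialization of $\mathcal D_m\Lambda$ at $t=q^{-1}$, via
\[
\Big[\bigoplus_iS^{(\la^i)}[i]\Big]\longmapsto q^{\sum_in(\la^i)}W_\bla,\qquad K_i\longmapsto q^{-1}\theta_i.
\]
\end{mainthm}

The new cases of this isomorphism are $3\le m<\infty$, and $m=2$ with $K_0\ne K_1$. In all of them the algebra is noncommutative.

\subsection{Organization}

Section~\ref{sec:HL} constructs the functions $V_{\la,\mu}(u)$ and proves their Pieri rules. Section~\ref{sec:Hall} studies the deformed derived Hall algebra and proves Theorem~\ref{C}. Section~\ref{sec:periodic} proves Theorem~\ref{D}. It uses only the classical facts in \S\ref{ss:HL} and \S\ref{ss:root}, and so it also gives a new proof of \eqref{eq:CLR}.

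\section{Deformed double Hall-Littlewood functions}\label{sec:HL}

In this section we define $V_{\la,\mu}(u)$, evaluate it in finitely many variables, and deduce the Pieri rules.

\subsection{Hall-Littlewood functions}\label{ss:HL}

For a partition $\la$, let $m_j(\la)$ be the multiplicity of $j$, and put
\[
n(\la)=\sum_i(i-1)\la_i,\qquad\varphi_r=\prod_{i=1}^r(1-t^i),\qquad b_\la=\prod_{j\ge1}\varphi_{m_j(\la)},\qquad\qbinom rs=\frac{\varphi_r}{\varphi_s\varphi_{r-s}}.
\]
Bold letters denote tuples of partitions. We extend $|\cdot|$, $\ell$ and $n$ to tuples additively, and $b$ multiplicatively. The function $F(x)=(1-x)/(1-tx)$ is always expanded in nonnegative powers of its argument, and $[z^a]$ extracts the coefficient of $z^a$.

We use the following facts from \cite[III, \S\S2, 3, 5]{Mac95}. Define $q_r$ by
\begin{equation}\label{eq:Q}
Q(z)=\sum_{r\ge0}q_rz^r=\prod_kF(x_kz)^{-1}=\exp\Big(\sum_{k\ge1}\frac{1-t^k}kp_kz^k\Big).
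\end{equation}
The HL function $Q_\la=b_\la P_\la$ is the coefficient of $z^\la$ in $\prod_aQ(z_a)\prod_{a<b}F(z_b/z_a)$. The bases $\{Q_\la\}$ and $\{q_\la\}$ are related by a matrix over $\Z[t]$ which is unitriangular for the dominance order. Write $\rho\hs r\la$ if $\la/\rho$ is a horizontal $r$-strip. Then
\begin{equation}\label{eq:classical}
P_\rho q_r=\sum_{\rho\hs r\la}\varphi_{\la/\rho}P_\la,\qquad Q_\rho q_r=\sum_{\rho\hs r\la}\psi_{\la/\rho}Q_\la,\qquad b_\rho\varphi_{\la/\rho}=b_\la\psi_{\la/\rho},
\end{equation}
where, with $j\ge1$,
\[
\varphi_{\la/\rho}=\prod_{j:\,m_j(\la)>m_j(\rho)}(1-t^{m_j(\la)}),\qquad\psi_{\la/\rho}=\prod_{j:\,m_j(\rho)>m_j(\la)}(1-t^{m_j(\rho)}).
\]
Write $P_\mu P_\nu=\sum_\la f^\la_{\mu\nu}P_\la$, with $f^\la_{\mu\nu}\in\Z[t]$. We have $P_{(1^r)}=e_r$. The coefficient $f^\la_{\rho,(1^r)}$ vanishes unless $\la/\rho$ is a vertical $r$-strip, and in that case
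\begin{equation}\label{eq:classicalv}
f^\la_{\rho,(1^r)}=\prod_{j\ge1}\qbinom{m_j(\la)}{\la'_j-\rho'_j}.
\end{equation}

For $\alpha\in\Z^N$ put
\begin{equation}\label{eq:R}
R_\alpha=(1-t)^N\sum_{w\in\mathfrak S_N}w\Big(x^\alpha\prod_{k<l}\frac{x_k-tx_l}{x_k-x_l}\Big).
\end{equation}
If $\alpha$ is dominant, that is, weakly decreasing, put $P_\alpha=R_\alpha/\prod_{j\in\Z}\varphi_{m_j(\alpha)}$. For a partition $\alpha$ this is the usual HL polynomial in $N$ variables, and $P_{\alpha+(1^N)}=x_1\cdots x_NP_\alpha$. Hence the $P_\alpha$ form a $\Z[t]$-basis of the symmetric Laurent polynomials.

\subsection{Creation operators}

Put $v_0^\pm=1$ and $v^\pm(z)=\sum_{r\ge0}v_r^\pm z^r$. The double HL function $V_{\la,\mu}$ of \cite[\S2]{CLR26} is the coefficient of $z^\la w^\mu$ in
\begin{equation}\label{eq:V}
\prod_av^+(z_a)\prod_bv^-(w_b)\prod_{a<a'}F(z_{a'}/z_a)\prod_{b<b'}F(w_{b'}/w_b)\prod_{a,b}F(z_aw_b).
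\end{equation}

Define $\Z[t^{\pm1}]$-algebra homomorphisms $\tau_z^\pm:\DL_{t,u}\to\DL_{t,u}[z,z^{-1}]$ by
\[
\tau_z^\pm(u)=t^{-1}u,\qquad\tau_z^\pm v^\pm(w)=F(w/z)v^\pm(w),\qquad\tau_z^\pm v^\mp(w)=F(zw)v^\mp(w).
\]
For $a\in\Z$ and $f\in\DL_{t,u}$ set
\begin{equation}\label{eq:B}
B_a^\pm f=[z^a]\left(v^\pm(z)-\frac u{v^\mp(t^{-1}z^{-1})}\right)\tau_z^\pm(f).
\end{equation}
The fraction is expanded as a power series in $z^{-1}$. Since $\tau_z^\pm(f)$ is a Laurent polynomial in $z$, the right side is a finite sum and lies in $\DL_{t,u}$.

\begin{definition}\label{def:V}
For partitions $\la,\mu$ of lengths $r,s$, the deformed double HL function is
\[
V_{\la,\mu}(u)=B^+_{\la_1}\cdots B^+_{\la_r}B^-_{\mu_1}\cdots B^-_{\mu_s}(1).
\]
\end{definition}

For example, $V_{(1),(1)}(u)=v_1^+v_1^--(1-t)(1-u)$.

\begin{proposition}\label{prop:zero}
We have $V_{\la,\mu}(0)=V_{\la,\mu}$.
\end{proposition}

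\begin{proof}
The operators $B_a^\pm$ preserve the ideal $(u)$, and modulo this ideal $B_a^\pm=[z^a]v^\pm(z)\tau_z^\pm$. Apply $v^\pm(z)\tau_z^\pm$ to a product of series $v^+(\cdot)$ and $v^-(\cdot)$. The product is multiplied by $v^\pm(z)$, by $F(w/z)$ for each factor $v^\pm(w)$, and by $F(zw)$ for each factor $v^\mp(w)$. Induction on the number of operators gives \eqref{eq:V}.
\end{proof}

\subsection{Evaluation in $N$ variables}

For $N\ge0$, let $\ev_N$ be the $\Z[t^{\pm1}]$-algebra homomorphism given by
\[
\ev_N(u)=t^N,\qquad\ev_Nv^\pm(z)=\prod_{k=1}^NF(x_k^{\pm1}z)^{-1}.
\]

\begin{lemma}\label{lem:sep}
If $f\in\DL_{t,u}$ and $\ev_Nf=0$ for all large $N$, then $f=0$. The same holds for $f\in\Q[u][v_1^\pm,v_2^\pm,\dots]$ when $t=q^{-1}$ and $q\ge2$ is an integer.
\end{lemma}

\begin{proof}
Suppose $f$ involves only $v_r^\pm$ with $r\le D$, and let $N\ge2D$. The power sums $\sum_lx_l^k$ with $0<|k|\le D$ are algebraically independent, because their Jacobian $\det(kx_l^{k-1})$ with respect to $x_1,\dots,x_{2D}$ is nonzero. By \eqref{eq:Q}, the elements $\ev_Nv_r^\pm$ with $1\le r\le D$ are algebraically independent too. So each coefficient of $f$ is a polynomial in $u$ which vanishes at infinitely many points $u=t^N$.
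\end{proof}

\begin{lemma}\label{lem:B}
We have $\ev_0B_a^\pm f=0$. For $N\ge1$, let $f_k$ denote $\ev_{N-1}f$ in the variables $x_l$, $l\ne k$. Then
\begin{align*}
\ev_NB_a^+f&=(1-t)\sum_{k=1}^Nx_k^{a}f_k\prod_{l\ne k}\frac{x_k-tx_l}{x_k-x_l},\\
\ev_NB_a^-f&=(1-t)\sum_{k=1}^Nx_k^{-a}f_k\prod_{l\ne k}\frac{x_l-tx_k}{x_l-x_k}.
\end{align*}
\end{lemma}

\begin{proof}
Under $\ev_0$ the parenthesis in \eqref{eq:B} becomes $1-1=0$. For $N\ge1$ it suffices to treat $B_a^+$, since the other formula follows by exchanging $v^+$ with $v^-$ and inverting the variables. Consider the partial fraction expansion
\[
\prod_{k=1}^N\frac{1-tx_kz}{1-x_kz}=t^N+\sum_{k=1}^N\frac{A_k}{1-x_kz},\qquad A_k=(1-t)\prod_{l\ne k}\frac{x_k-tx_l}{x_k-x_l}.
\]
The expansion of the left side at $z=0$ is $\ev_Nv^+(z)$. Its expansion at $z=\infty$ is
\[
t^N\prod_kF\big((tx_kz)^{-1}\big)=\ev_N\Big(\frac u{v^-(t^{-1}z^{-1})}\Big).
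\]
Subtracting, we see that $\ev_N$ sends the parenthesis in \eqref{eq:B} to $\sum_kA_k\sum_{j\in\Z}(x_kz)^j$. For a Laurent polynomial $g$ we have $[z^a]\sum_j(x_kz)^jg(z)=x_k^ag(x_k^{-1})$.

It remains to show that $\ev_N\tau_z^+(f)$ equals $f_k$ at $z=x_k^{-1}$. This can be checked on generators. The element $u$ goes to $t^{N-1}$, and $v^\pm(w)$ goes to $F(x_k^{\pm1}w)\prod_lF(x_l^{\pm1}w)^{-1}=\prod_{l\ne k}F(x_l^{\pm1}w)^{-1}$, as required.
\end{proof}

\begin{theorem}\label{thm:ev}
Let $\ell=\ell(\la)+\ell(\mu)$. Then $\ev_NV_{\la,\mu}(u)$ equals $b_\la b_\mu P_{[\la,\mu]_N}$ if $N\ge\ell$, and vanishes if $N<\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:B}, $\ev_{N-1}f=0$ implies $\ev_NB_a^\pm f=0$. Together with $\ev_0B_a^\pm=0$, this proves the vanishing.

Suppose that $\ev_{N-1}f=cR_\alpha$ with $c\in\Q(t)$. Group the terms of \eqref{eq:R} according to $w(1)$, respectively $w(N)$. Then Lemma~\ref{lem:B} reads
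\[
\ev_NB_a^+f=cR_{(a,\alpha)},\qquad\ev_NB_a^-f=cR_{(\alpha,-a)}.
\]
For $N\ge\ell$ we start from $\ev_{N-\ell}(1)=R_{(0,\dots,0)}/\varphi_{N-\ell}$ and obtain
\[
\ev_NV_{\la,\mu}(u)=R_{[\la,\mu]_N}/\varphi_{N-\ell}=b_\la b_\mu P_{[\la,\mu]_N}.\qedhere
\]
\end{proof}

By \eqref{eq:R}, inverting the variables sends $P_{[\la,\mu]_N}$ to $P_{[\mu,\la]_N}$. So Lemma~\ref{lem:sep} shows that the involution $v_r^+\leftrightarrow v_r^-$ sends $V_{\la,\mu}(u)$ to $V_{\mu,\la}(u)$. We therefore state the Pieri rules for one sign only.

\subsection{Horizontal Pieri rules}

Recall $\varepsilon_u$ from \eqref{eq:eps}.

\begin{theorem}\label{thm:hor}
For $r\ge1$ and partitions $\rho,\nu$,
\[
V_{\rho,\nu}(u)\,v_r^+=\sum_{a+b=r}\ \sum_{\mu\hs a\nu,\ \rho\hs b\la}\varepsilon_u\big(\ell(\la)+\ell(\mu),\ell(\rho)+\ell(\nu)\big)\,\varphi_{\nu/\mu}\psi_{\la/\rho}\,V_{\la,\mu}(u).
\]
\end{theorem}

\begin{proof}
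Let $N>\ell(\rho)+\ell(\nu)$ and $\alpha=[\rho,\nu]_N$. Add a constant to $\alpha$ to make all entries positive, apply \eqref{eq:classical} in $N$ variables, and shift back. This gives
\[
P_\alpha q_r=\sum_\beta P_\beta\prod_{j\in\Z:\ m_j(\beta)>m_j(\alpha)}(1-t^{m_j(\beta)}),
\]
summed over $\beta_1\ge\alpha_1\ge\beta_2\ge\dots\ge\beta_N\ge\alpha_N$ with $\sum_i(\beta_i-\alpha_i)=r$. Since $\alpha$ has a zero entry, these $\beta$ are exactly the $[\la,\mu]_N$ with $\rho\hs b\la$, $\mu\hs a\nu$ and $a+b=r$.

The factors with $j>0$ multiply to $\varphi_{\la/\rho}$, and those with $j<0$ to $\psi_{\nu/\mu}$. The factor with $j=0$ is $1-t^{N-\ell(\la)-\ell(\mu)}$. It is present exactly when $\ell(\la)+\ell(\mu)<\ell(\rho)+\ell(\nu)$, and then these two numbers differ by one. So it is the stated factor $\varepsilon_u$ at $u=t^N$. By \eqref{eq:classical},
\[
\frac{b_\rho b_\nu}{b_\la b_\mu}\varphi_{\la/\rho}\psi_{\nu/\mu}=\psi_{\la/\rho}\varphi_{\nu/\mu}.
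\]
By Theorem~\ref{thm:ev}, the two sides of the asserted identity have the same image under $\ev_N$. Now apply Lemma~\ref{lem:sep}.
\end{proof}

For a bipartition $\bla=(\la^+,\la^-)$, put $v_\bla=\prod_iv^+_{\la^+_i}\prod_jv^-_{\la^-_j}$.

\begin{proposition}\label{prop:basis}
The $V_\bla(u)$ form a $\Z[t^{\pm1},u]$-basis of $\DL_{t,u}$. Moreover, if $d=\ell(\bmu)+\ell(\bnu)$, then
\begin{equation}\label{eq:c}
V_\bmu(u)V_\bnu(u)=\sum_{\ell(\bla)\le d}c^\bla_{\bmu\bnu}(t,u)V_\bla(u),\qquad c^\bla_{\bmu\bnu}(t,u)\in\Z[t,\,t^{2-d}u].
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathbb A_d=\Z[t,t^{2-d}u]$, so that $\mathbb A_d\subset\mathbb A_{d+1}$. Let $\ell(\bla)\le d$. Expand $v_\bla$ by applying Theorem~\ref{thm:hor} or its mirror image at most $d$ times, starting from $V_{\emptyset,\emptyset}(u)=1$. Each step raises the total length by at most one. Hence only bipartitions of length at most $d$ occur, and every factor $1-t^{-k}u$ that occurs has $k\le d-2$. So all coefficients lie in $\mathbb A_d$.

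The terms of size $|\bla|$ are those in which no box is ever removed. They obey the classical rule \eqref{eq:classical} for $Q_\rho q_r$ in each component. Thus $v_\bla-V_\bla(u)$ involves only $V_\bka(u)$ with $|\bka|<|\bla|$, or with $\bka\ne\bla$ dominating $\bla$ in both components. We may therefore invert the expansion over $\mathbb A_d$. This proves the first claim. It also shows that $\{v_\bla\mid\ell(\bla)\le d\}$ and $\{V_\bla(u)\mid\ell(\bla)\le d\}$ have the same $\mathbb A_d$-span. Since lengths of monomials add under multiplication, \eqref{eq:c} follows.
\end{proof}

\subsection{Vertical Pieri rules}

\begin{theorem}\label{thm:ver}
For $r\ge1$ and partitions $\rho,\nu$, the product $V_{\rho,\nu}(u)V_{(1^r),\emptyset}(u)$ equals
\[
\sum_{a+b=r}\sum_{\la,\mu}\varepsilon_u\big(\ell(\la)+\ell(\mu),\ell(\la)+\ell(\nu)\big)\,\frac{b_\rho}{b_\la}\varphi_rf^\la_{\rho,(1^a)}f^\nu_{\mu,(1^b)}\,V_{\la,\mu}(u).
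\]
\end{theorem}

\begin{proof}
Let $N\ge\ell(\rho)+\ell(\nu)+r$ and $\alpha=[\rho,\nu]_N$. We have $\ev_NV_{(1^r),\emptyset}(u)=\varphi_re_r$. Shifting \eqref{eq:classicalv} as before gives
\[
P_\alpha e_r=\sum_\beta P_\beta\prod_{j\in\Z}\qbinom{m_j(\beta)}{k_j}.
\]
Here $\beta$ is dominant and arises from $\alpha$ by raising $r$ entries by one, of which $k_j$ are raised from $j-1$ to $j$. Thus $\beta=[\la,\mu]_N$, where $\la/\rho$ and $\nu/\mu$ are vertical strips of sizes $a$ and $b$ with $a+b=r$.

The factors with $j>0$ give $f^\la_{\rho,(1^a)}$. Put $l_i=\nu'_i-\mu'_i$. Then $k_{-i}=l_{i+1}$ for $i\ge0$, and $m_i(\mu)-l_{i+1}=m_i(\nu)-l_i$ for $i\ge1$. So the factors with $j<0$ give
\[
\prod_{i\ge1}\frac{\varphi_{m_i(\mu)}}{\varphi_{l_{i+1}}\varphi_{m_i(\nu)-l_i}}=\frac{b_\mu}{b_\nu}\varphi_{l_1}f^\nu_{\mu,(1^b)}.
\]
Since $l_1=\ell(\nu)-\ell(\mu)$, the factor with $j=0$ is
\[
\qbinom{N-\ell(\la)-\ell(\mu)}{l_1}=\frac{\varepsilon_{t^N}\big(\ell(\la)+\ell(\mu),\ell(\la)+\ell(\nu)\big)}{\varphi_{l_1}}.
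\]
Multiply these three contributions by $\varphi_rb_\rho b_\nu/(b_\la b_\mu)$, and apply Theorem~\ref{thm:ev} and Lemma~\ref{lem:sep}.
\end{proof}

\section{Deformed derived Hall algebra of the Jordan quiver}\label{sec:Hall}

In this section $t=q^{-1}$. We compare the numbers \eqref{eq:Gu} with lattice counts and prove Theorem~\ref{C}.

\subsection{Root category}\label{ss:root}

Let $\ca$ be the category of finite-dimensional nilpotent representations of the Jordan quiver over $\mathbb F_q$. We view it as the category of finite length modules over $\co=\mathbb F_q[[\pi]]$, with objects $S^{(\la)}=\bigoplus_i\co/\pi^{\la_i}$. It is hereditary, and $|\Ext^1(M,M')|=|\Hom(M,M')|$ for all $M,M'$. Write $a_M=|\Aut M|$, and let $\ell(M)$ be the number of indecomposable summands of $M$. The Hall number $F^L_{MM'}$ counts submodules of $L$ isomorphic to $M'$ with quotient isomorphic to $M$. By \cite[II, (1.6) and III, (3.6)]{Mac95},
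\begin{equation}\label{eq:Hall}
a_{S^{(\la)}}=q^{|\la|+2n(\la)}b_\la,\qquad F^{S^{(\la)}}_{S^{(\mu)}S^{(\nu)}}=q^{n(\la)-n(\mu)-n(\nu)}f^\la_{\mu\nu}.
\end{equation}

Every object of the root category $\mathcal R=\mathcal D^b(\ca)/[2]$ has the form $X=X_0\oplus X_1[1]$ with $X_0,X_1\in\ca$. We put $a_X=a_{X_0}a_{X_1}$ and $\ell(X)=\ell(X_0)+\ell(X_1)$. The derived Hall algebra of \cite{CLR25,CLR26} has the classes $[X]$ as a basis, with structure constants
\begin{equation}\label{eq:G}
G_{XY}^Z=\frac{\big|\{f\in\Hom_{\mathcal R}(X,Y[1])\mid\Cone(f)\cong Z[1]\}\big|}{|\Hom_\ca(X_0,Y_0)|\,|\Hom_\ca(X_1,Y_1)|}.
\end{equation}

\subsection{Deformed derived Hall numbers}

A \emph{$k$-configuration} $\bE=(E;E_1,\dots,E_k)$ is a module $E\in\ca$ with submodules $E_i$ such that $\sum_iE_i=E$ and $\bigcap_iE_i=0$. Isomorphisms of configurations must respect each $E_i$. A $3$-configuration has \emph{type} $(X,Y,Z)$ if
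\[
\pos(E_1,E_2)\cong X,\qquad\pos(E_2,E_3)\cong Y,\qquad\pos(E_1,E_3)\cong Z,
\]
with $\pos$ as in \eqref{eq:pos}. We call it \emph{distributive} if the number $\delta(\bE)\ge0$ in \eqref{eq:delta} vanishes.

\begin{lemma}\label{lem:dim}
If $\bE$ has type $(X,Y,Z)$, then $\ell(E)\ge\ell(Z)$ and
\[
\dim E=\dim X_1+\dim Y_1+\dim Z_0-\delta(\bE).
\]
\end{lemma}

\begin{proof}
The module $Z_0\oplus Z_1\cong(E_1+E_3)/(E_1\cap E_3)$ is a subquotient of $E$, which gives the inequality. Put $d_i=\dim E_i$ and $d_{ij}=\dim(E_i\cap E_j)$. Since $E_1\cap E_2\cap E_3=0$, we have $\dim\big(E_1\cap(E_2+E_3)\big)=d_{12}+d_{13}+\delta(\bE)$. Therefore
\[
\dim E=d_1+(d_2+d_3-d_{23})-d_{12}-d_{13}-\delta(\bE).
\]
Now use $\dim X_1=d_2-d_{12}$, $\dim Y_1=d_3-d_{23}$ and $\dim Z_0=d_1-d_{13}$.
\end{proof}

In particular there are finitely many isomorphism classes of each type, so \eqref{eq:Gu} is a polynomial in $u$.

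\begin{definition}
The deformed derived Hall algebra $\DHall(u)$ is the free $\Q[u]$-module on the isomorphism classes of $\mathcal R$, with product
\[
[X]*[Y]=\sum_{[Z]}G_{XY}^Z(u)[Z].
\]
\end{definition}

The sum is finite, because a configuration of type $(X,Y,Z)$ satisfies $\dim Z_i\le\dim X_i+\dim Y_i$. We do not assume associativity; it will follow from Theorem~\ref{thm:iso}.

\begin{example}
Let $S=S^{(1)}$ and $X=S\oplus S[1]$. There are three configurations of type $(X,X,X)$. The coordinate lines in $S^{\oplus3}$ and the coordinate planes in $S^{\oplus3}$ are distributive, and each has $(q-1)^3$ automorphisms. Three distinct lines in $S^{\oplus2}$ have $\delta=1$ and $q-1$ automorphisms. Hence
\[
G_{XX}^X(u)=2(q-1)(1-q^2u)+(q-1)^3u.
\]
The constant term $2(q-1)$ agrees with \eqref{eq:G}.
\end{example}

\subsection{Spherical Hecke algebras}

Let $N\ge1$ and $\mathcal K=\mathbb F_q((\pi))$. Given lattices $L,L'$ in $\mathcal K^N$, there are a basis $(y_i)$ of $L$ and a unique dominant $\alpha=[\la,\mu]_N$ such that $(\pi^{\alpha_i}y_i)$ is a basis of $L'$. Then $X=\pos(L,L')$ is isomorphic to $S^{(\la)}\oplus S^{(\mu)}[1]$. Let $T_X$ be the characteristic function of $\GL_N(\co)\pi^\alpha\GL_N(\co)$. We set $T_X=0$ if $\ell(X)>N$.

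The $T_X$ with $\ell(X)\le N$ form a $\Q$-basis of the spherical Hecke algebra $\mathcal H_N$. Its product is $T_XT_Y=\sum_Zg^Z_{XY}(N)T_Z$, where for fixed lattices with $\pos(L_1,L_3)\cong Z$,
\[
g^Z_{XY}(N)=\big|\{L_2\mid\pos(L_1,L_2)\cong X,\ \pos(L_2,L_3)\cong Y\}\big|.
\]
We use the Satake isomorphism in the normalization of \cite[V, (2.7)]{Mac95}:
\begin{equation}\label{eq:Satake}
\mathcal S_N:\mathcal H_N\xrightarrow{\ \sim\ }\Q[x_1^{\pm1},\dots,x_N^{\pm1}]^{\mathfrak S_N},\qquad T_X\longmapsto q^{-\sum_i(i-1)\alpha_i}P_\alpha.
\end{equation}

A tuple of lattices $(L_1,\dots,L_k)$ has an associated $k$-configuration, formed by the images of the $L_i$ in $\sum_iL_i/\bigcap_iL_i$.

\begin{lemma}\label{lem:mass}
The number of tuples of lattices with $L_1=\co^N$ whose configuration is isomorphic to $\bE$ equals
\[
\frac{q^{N\dim E}\,\varepsilon_{q^{-N}}(0,\ell(E))}{|\Aut\bE|}.
\]
\end{lemma}

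\begin{proof}
The group $\GL_N(\mathcal K)$ is unimodular and acts transitively on lattices. Normalize the Haar measure so that the stabilizer of every lattice has volume one. Consider an orbit of $k$-tuples, and let $H$ be the stabilizer of one of its members. The orbit contains exactly $1/\operatorname{vol}(H)$ tuples with $L_1=\co^N$, and also exactly $1/\operatorname{vol}(H)$ tuples with $\sum_iL_i=\co^N$. The configuration is constant on orbits, so we may count tuples with sum $\co^N$ instead.

Those with configuration $\bE$ are the tuples $(\phi^{-1}E_i)_i$, where $\phi:\co^N\to E$ is a surjection. Two surjections give the same tuple if and only if they differ by an element of $\Aut\bE$, and this group acts freely on surjections. By Nakayama's lemma, the number of surjections is $q^{N\dim E}\prod_{0\le j<\ell(E)}(1-q^{j-N})$.
\end{proof}

\begin{proposition}\label{prop:Hecke}
For all $X,Y$ and all $Z$ with $\ell(Z)\le N$,
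\begin{equation}\label{eq:Gg}
G_{XY}^Z(q^{-N})=\frac{a_Xa_Y}{a_Z}\,q^{N(\dim Z_1-\dim X_1-\dim Y_1)}\,g^Z_{XY}(N).
\end{equation}
Equivalently, the map $\Omega_N:\DHall(u)\to\mathcal H_N$ given by $u\mapsto q^{-N}$ and $[X]\mapsto a_Xq^{-N\dim X_1}T_X$ preserves products.
\end{proposition}

\begin{proof}
Put $u=q^{-N}$. We count in two ways the triples of lattices with $L_1=\co^N$ whose configuration has type $(X,Y,Z)$.

The only $2$-configuration with relative position $Z$ is $(Z_0\oplus Z_1;Z_0,Z_1)$, and it has $a_Z$ automorphisms. So Lemma~\ref{lem:mass} with $k=2$ counts the choices of $L_3$, and each of them admits $g^Z_{XY}(N)$ choices of $L_2$. Comparing with Lemma~\ref{lem:mass} for $k=3$, we get
\[
\frac{q^{N(\dim Z_0+\dim Z_1)}\varepsilon_u(0,\ell(Z))}{a_Z}\,g^Z_{XY}(N)=\sum_\bE\frac{q^{N\dim E}\varepsilon_u(0,\ell(E))}{|\Aut\bE|},
\]
where $\bE$ runs over the classes of type $(X,Y,Z)$. By Lemma~\ref{lem:dim},
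\begin{align*}
q^{N\dim E}&=q^{N(\dim X_1+\dim Y_1+\dim Z_0)}u^{\delta(\bE)},\\
\varepsilon_u(0,\ell(E))&=\varepsilon_u(0,\ell(Z))\,\varepsilon_u(\ell(Z),\ell(E)).
\end{align*}
The factor $\varepsilon_u(0,\ell(Z))$ is nonzero because $\ell(Z)\le N$. Cancelling it gives \eqref{eq:Gg}.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
Define a $\Q[u]$-linear map $\Phi_u:\DHall(u)\to\Q[u][v_1^\pm,v_2^\pm,\dots]$ by
\[
\Phi_u\big([S^{(\la)}\oplus S^{(\mu)}[1]]\big)=q^{|\la|+n(\la)+n(\mu)}V_{\la,\mu}(u).
\]
\begin{enumerate}
\item $\Phi_u$ is an algebra isomorphism. In particular $\DHall(u)$ is associative and commutative.
\item $G_{XY}^Z(0)=G_{XY}^Z$ for all $X,Y,Z$, and $\Phi_0$ is the map \eqref{eq:CLR}.
\item For $N\ge1$, $\Omega_N$ is a surjective homomorphism and $\mathcal S_N\circ\Omega_N=\ev_N\circ\Phi_u$. On the fibre at $u=q^{-N}$, its kernel is spanned by the $[X]$ with $\ell(X)>N$.
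\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (3). In view of Proposition~\ref{prop:Hecke} and the definition of $\Omega_N$, only the identity $\mathcal S_N\Omega_N=\ev_N\Phi_u$ needs proof. Let $X=S^{(\la)}\oplus S^{(\mu)}[1]$. If $\ell(X)>N$, both maps kill $[X]$, by Theorem~\ref{thm:ev}. Otherwise let $\alpha=[\la,\mu]_N$, so that
\[
\sum_i(i-1)\alpha_i=n(\la)+n(\mu)-(N-1)|\mu|.
\]
By \eqref{eq:Hall}, \eqref{eq:Satake} and Theorem~\ref{thm:ev},
\begin{align*}
\mathcal S_N\Omega_N[X]&=q^{|\la|+|\mu|+2n(\la)+2n(\mu)}b_\la b_\mu\cdot q^{-N|\mu|}\cdot q^{(N-1)|\mu|-n(\la)-n(\mu)}P_\alpha\\
&=q^{|\la|+n(\la)+n(\mu)}b_\la b_\mu P_\alpha=\ev_N\Phi_u[X].
\end{align*}

For (1), the map $\Phi_u$ is bijective by Proposition~\ref{prop:basis}. By (3), the element
\[
\Phi_u([X]*[Y])-\Phi_u([X])\Phi_u([Y])
\]
is killed by $\ev_N$ for every $N\ge1$. It is zero by Lemma~\ref{lem:sep}.

For (2), Proposition~\ref{prop:zero} shows that $\Phi_0$ is the linear bijection \eqref{eq:CLR}. By (1), it is multiplicative for the structure constants $G_{XY}^Z(0)$. It is also multiplicative for $G_{XY}^Z$, by \cite[Theorem C]{CLR26} or by Remark~\ref{rem:special} below. So the two sets of structure constants agree.
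\end{proof}

\subsection{Comparison with classical Hall numbers}

\begin{corollary}
The derived Hall numbers \eqref{eq:G} satisfy
\[
G_{XY}^Z=a_Xa_Y\sum_{\bE}\frac1{|\Aut\bE|}=\lim_{N\to\infty}\frac{a_Xa_Y}{a_Z}\,q^{N(\dim Z_1-\dim X_1-\dim Y_1)}g^Z_{XY}(N),
\]
where $\bE$ runs over the classes of distributive configurations of type $(X,Y,Z)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:iso}(2), it suffices to put $u=0$ in \eqref{eq:Gu} and to let $N\to\infty$ in \eqref{eq:Gg}.
\end{proof}

Let $t$ be an indeterminate again. By Theorem~\ref{thm:iso}, the polynomials $c^\bla_{\bmu\bnu}(t,0)\in\Z[t]$ of \eqref{eq:c} are the derived Hall polynomials, up to the rescaling in \eqref{eq:CLR}. Each of them can be read off from a single classical Hall polynomial of large rank.

\begin{corollary}\label{cor:cong}
Let $d=\ell(\bmu)+\ell(\bnu)$ and $\ell(\bla)\le d\le N$. Choose $k$ so large that
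\[
\alpha=[\bmu]_N+(k^N),\qquad\beta=[\bnu]_N+(k^N),\qquad\gamma=[\bla]_N+((2k)^N)
\]
are partitions. Then, in $\Z[t]$,
\[
\frac{b_\bmu b_\bnu}{b_\bla}f^\gamma_{\alpha\beta}=c^\bla_{\bmu\bnu}(t,t^N)\equiv c^\bla_{\bmu\bnu}(t,0)\pmod{t^{N-d+2}}.
\]
For every $d\ge2$ there are $\bla,\bmu,\bnu$ for which the exponent cannot be increased.
\end{corollary}

\begin{proof}
Apply $\ev_N$ to \eqref{eq:c} and multiply by $(x_1\cdots x_N)^{2k}$. This gives the equality. The congruence holds because $c^\bla_{\bmu\bnu}\in\Z[t,t^{2-d}u]$. For sharpness take $\bmu=(\emptyset,(1^{d-1}))$, $\bnu=((1),\emptyset)$ and $\bla=(\emptyset,(1^{d-2}))$. Then $V_\bnu(u)=v_1^+$, and Theorem~\ref{thm:hor} gives $c^\bla_{\bmu\bnu}=(1-t^{d-1})(1-t^{2-d}u)$.
\end{proof}

\section{Hall-Littlewood functions of arbitrary period}\label{sec:periodic}

In this section $\Z_m=\Z/m\Z$ for $m\ge1$, and $\Z_\infty=\Z$. A multipartition is a family $\bla=(\la^i)_{i\in\Z_m}$ of partitions, of which finitely many are nonempty. The parameter $t$ is an indeterminate until \S\ref{ss:periodic}.

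\subsection{A Giambelli type formula}\label{ss:Giambelli}

Let $\theta_i$, $i\in\Z_m$, be commuting indeterminates. Put
\[
F_{ij}(x)=\begin{cases}F(\theta_ix)&\text{if }j=i-1\text{ in }\Z_m,\\1&\text{otherwise.}\end{cases}
\]
Let $\mathcal D_m\Lambda$ be the $\Z[t][\theta_i\mid i\in\Z_m]$-algebra with generators $v_r^{(i)}$, for $r\ge1$ and $i\in\Z_m$, and relations
\begin{equation}\label{eq:rel}
F_{ij}(zw)\,v^{(i)}(z)v^{(j)}(w)=F_{ji}(zw)\,v^{(j)}(w)v^{(i)}(z),
\end{equation}
where $v^{(i)}(z)=\sum_{r\ge0}v_r^{(i)}z^r$. We set $v_0^{(i)}=1$, and $v_r^{(i)}=0$ for $r<0$.

\begin{definition}
List the nonzero parts of $\bla$ as $\alpha_1,\dots,\alpha_d$, so that the parts of each $\la^i$ appear in weakly decreasing order. Let $i_a$ be the index of the partition from which $\alpha_a$ is taken. The $m$-periodic HL function is
\[
W_\bla=\prod_{a<b}F_{i_ai_b}(L_{ab})\prod_{a<b,\ i_a=i_b}F(R_{ab})\ \big(v^{(i_1)}_{\alpha_1}\cdots v^{(i_d)}_{\alpha_d}\big).
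\]
Here $R_{ab}$ replaces $(\alpha_a,\alpha_b)$ by $(\alpha_a+1,\alpha_b-1)$, and $L_{ab}$ replaces it by $(\alpha_a-1,\alpha_b-1)$.
\end{definition}

Precisely, $W_\bla$ is the coefficient of $z^\alpha$ in
\begin{equation}\label{eq:W}
\prod_{a<b}F_{i_ai_b}(z_az_b)\prod_{a<b,\ i_a=i_b}F(z_b/z_a)\cdot v^{(i_1)}(z_1)\cdots v^{(i_d)}(z_d),
\end{equation}
which is a power series in $z_1,z_2/z_1,\dots,z_d/z_{d-1}$.

\subsection{The multiplication formula}

\begin{theorem}\label{thm:W}
The element $W_\bla$ does not depend on the chosen list. These elements form a basis of $\mathcal D_m\Lambda$, and
\begin{equation}\label{eq:WW}
W_\bmu W_\bnu=\sum_{\bka,\bbe,\bga,\bla}\frac{b_\bka b_\bbe b_\bga}{b_\bla}\Big(\prod_{i\in\Z_m}\theta_i^{|\kappa^i|}f^{\mu^i}_{\kappa^i\beta^i}f^{\nu^i}_{\gamma^i\kappa^{i+1}}f^{\la^i}_{\beta^i\gamma^i}\Big)W_\bla.
\end{equation}
\end{theorem}

\begin{proof}
We realize $\mathcal D_m\Lambda$ by the standard normal ordering (Wick) product. Let $\Gamma$ be the polynomial ring over $\Q(t)[\theta_i\mid i\in\Z_m]$ in the power sums $p_k^{(i)}$ of one alphabet for each $i\in\Z_m$. A superscript $(i)$ on a symmetric function indicates its alphabet. For $f,g\in\Gamma$ put
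\[
f\star g=\operatorname{mult}\big(e^\Delta(f\otimes g)\big),\qquad\Delta=\sum_{i\in\Z_m}\sum_{k\ge1}\frac{k\theta_i^k}{1-t^k}\,\frac\partial{\partial p_k^{(i)}}\otimes\frac\partial{\partial p_k^{(i-1)}}.
\]
By the Leibniz rule, every bracketing of a $d$-fold product is given by $\operatorname{mult}\circ\exp(\sum_{a<b}\Delta_{ab})$, where $\Delta_{ab}$ acts in the tensor factors $a$ and $b$. In particular $\star$ is associative.

By \eqref{eq:Q}, the operator $\Delta$ multiplies $Q^{(i)}(z)\otimes Q^{(j)}(w)$ by
\[
\delta_{j,i-1}\sum_{k\ge1}\frac{1-t^k}k(\theta_izw)^k=-\log F_{ij}(zw).
\]
Consequently
\begin{equation}\label{eq:Wick}
\prod_{a<b}F_{i_ai_b}(z_az_b)\cdot Q^{(i_1)}(z_1)\star\dots\star Q^{(i_d)}(z_d)=Q^{(i_1)}(z_1)\cdots Q^{(i_d)}(z_d).
\end{equation}
The case $d=2$ shows that $v_r^{(i)}\mapsto q_r^{(i)}$ respects \eqref{eq:rel}. It therefore defines a homomorphism $\Psi:\mathcal D_m\Lambda\to(\Gamma,\star)$. Applying $\Psi$ to \eqref{eq:W} and using \eqref{eq:Wick}, we obtain, for every choice of list,
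\[
\Psi(W_\bla)=\prod_iQ^{(i)}_{\la^i}=:Q_\bla.
\]

Fix one list for each $\bla$. The $W_\bla$ are linearly independent because the $Q_\bla$ are. To see that they span, filter $\mathcal D_m\Lambda$ by $\deg v_r^{(i)}=r$. By \eqref{eq:rel}, the commutator of $v_r^{(i)}$ and $v_s^{(j)}$ has degree at most $r+s-2$. So the associated graded algebra is a quotient of the commutative polynomial ring in the $v_r^{(i)}$. Identify $v_r^{(i)}$ with $q_r^{(i)}$ in that polynomial ring. The class of $W_\bla$ in degree $|\bla|$ is then the image of $Q_\bla$, and the $Q_\bla$ span by unitriangularity. Hence the $W_\bla$ form a basis and $\Psi$ is injective. Injectivity gives the independence of the list.

It remains to compute $Q_\bmu\star Q_\bnu$. Let $f^\perp$ be the adjoint of multiplication by $f$ for the scalar product in which $\{P_\la\}$ and $\{Q_\la\}$ are dual bases. By \cite[III, \S4]{Mac95},
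\[
p_k^\perp=\frac k{1-t^k}\frac\partial{\partial p_k},\qquad\exp\Big(\sum_{k\ge1}\frac{1-t^k}k\,p_k\otimes p_k\Big)=\sum_\kappa b_\kappa P_\kappa\otimes P_\kappa.
\]
Therefore
\[
e^\Delta=\prod_{i\in\Z_m}\sum_\kappa\theta_i^{|\kappa|}b_\kappa\,(P_\kappa^{(i)})^\perp\otimes(P_\kappa^{(i-1)})^\perp.
\]
Now $P_\kappa^\perp Q_\mu=\sum_\beta f^\mu_{\kappa\beta}Q_\beta$ and $Q_\beta Q_\gamma=\sum_\la b_\beta b_\gamma b_\la^{-1}f^\la_{\beta\gamma}Q_\la$. Substituting these gives \eqref{eq:WW}.
\end{proof}

\subsection{Periodic derived Hall algebras}\label{ss:periodic}

Let $\mathcal D_m(\ca)$ be the triangulated orbit category $\mathcal D^b(\ca)/[m]$ for finite $m$ (see \cite[\S3]{Zh23}), and let $\mathcal D_\infty(\ca)=\mathcal D^b(\ca)$. Its objects have the form $X=\bigoplus_{i\in\Z_m}X_i[i]$, where $X_i\in\ca$ is the $i$-th homology. A morphism $f:X\to Y[1]$ is a family of elements $f_i\in\Hom(X_i,Y_{i-1})$ and $\xi_i\in\Ext^1(X_i,Y_i)$.

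Let $\DHall_m$ be the free $\Q[K_i\mid i\in\Z_m]$-module on the classes $[X]$, with the bilinear product
\begin{equation}\label{eq:prod}
[X]*[Y]=\frac1{\prod_i|\Hom(X_i,Y_i)|}\sum_{f:X\to Y[1]}\Big(\prod_iK_i^{\dim\Img f_i}\Big)\big[\Cone(f)[-1]\big].
\end{equation}
For $m=2$ and $K_0=K_1=1$ the structure constants are \eqref{eq:G}, and the next lemma is \cite[Proposition 3.3]{CLR26}. For finite $m$, the lemma shows that \eqref{eq:prod} is the product of Zhang's extended derived Hall algebra \cite[Definition 3.1]{Zh23}, up to the numbering of the $K_i$, which we do not invert.

\begin{lemma}\label{lem:count}
With $I_i,B_i,C_i,Z_i$ running over the isomorphism classes of $\ca$,
\[
[X]*[Y]=\sum\Big(\prod_iK_i^{\dim I_i}\frac{a_{I_i}a_{B_i}a_{C_i}}{a_{Z_i}}F^{X_i}_{I_iB_i}F^{Y_i}_{C_iI_{i+1}}F^{Z_i}_{B_iC_i}\Big)\Big[\bigoplus_iZ_i[i]\Big].
\]
\end{lemma}

\begin{proof}
Complete $f$ to a triangle $Y\to Z\to X\to Y[1]$, and put $B_i=\Ker f_i$ and $C_i=\Coker f_{i+1}$. The homology sequence gives $0\to C_i\to Z_i\to B_i\to0$. Let $\bar\xi_i\in\Ext^1(B_i,C_i)$ be the image of $\xi_i$, and let $M_i$ be its middle term.

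We claim that $Z_i\cong M_i$. Complete the restriction of $f$ to $B_i[i]$ to a triangle $Y\to Z'\to B_i[i]\to Y[1]$. This triangle maps to the first one, and also to $C_i[i]\to M_i[i]\to B_i[i]\to C_i[i+1]$. On $i$-th homology, these maps exhibit both $Z_i$ and $M_i$ as the pushout of $0\to Y_i\to Z'_i\to B_i\to0$ along $Y_i\to C_i$. This proves the claim.

The linear map $\xi_i\mapsto\bar\xi_i$ is onto because $\ca$ is hereditary. Recall also that $|\Ext^1|=|\Hom|$. So, for fixed $(f_j)_j$, the number of $\xi_i$ giving a prescribed $Z_i$, divided by $|\Hom(X_i,Y_i)|$, is
\[
\frac{|\Ext^1(B_i,C_i)_{Z_i}|}{|\Hom(B_i,C_i)|}=\frac{a_{B_i}a_{C_i}}{a_{Z_i}}F^{Z_i}_{B_iC_i}.
\]
Here the subscript selects the extensions with middle term $Z_i$, and the equality is the Riedtmann-Peng formula. Finally, the number of maps $f_i$ with kernel, image and cokernel isomorphic to $B_i$, $I_i$ and $C_{i-1}$ is $a_{I_i}F^{X_i}_{I_iB_i}F^{Y_{i-1}}_{C_{i-1}I_i}$.
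\end{proof}

\begin{theorem}\label{thm:periodic}
Let $m\in\{1,2,\dots,\infty\}$, and regard $\Q$ as a $\Z[t]$-algebra by $t=q^{-1}$. There is an algebra isomorphism $\DHall_m\to\mathcal D_m\Lambda\otimes_{\Z[t]}\Q$ such that
\[
\Big[\bigoplus_iS^{(\la^i)}[i]\Big]\longmapsto q^{n(\bla)}W_\bla,\qquad K_i\longmapsto q^{-1}\theta_i.
\]
\end{theorem}

\begin{proof}
The map is bijective by Theorem~\ref{thm:W}. In Lemma~\ref{lem:count}, let the families $X,Y,Z,I,B,C$ correspond to the multipartitions $\bmu,\bnu,\bla,\bka,\bbe,\bga$, and substitute \eqref{eq:Hall}. In a nonzero term $|\bla|=|\bbe|+|\bga|$. So the automorphism groups contribute $b_\bka b_\bbe b_\bga/b_\bla$ times $q$ to the power
\[
|\bka|+2n(\bka)+2n(\bbe)+2n(\bga)-2n(\bla).
\]
The Hall numbers contribute the polynomials $f$ in \eqref{eq:WW} times $q$ to the power
\[
n(\bmu)+n(\bnu)+n(\bla)-2n(\bka)-2n(\bbe)-2n(\bga).
\]
The total exponent is $|\bka|+n(\bmu)+n(\bnu)-n(\bla)$. With $\theta_i=qK_i$, each term is thus $q^{n(\bmu)+n(\bnu)-n(\bla)}$ times the corresponding coefficient in \eqref{eq:WW}. Hence the map preserves products.
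\end{proof}

\begin{remark}\label{rem:special}
Theorem~\ref{thm:periodic} specializes as follows.
\begin{enumerate}
\item Let $m=2$ and $K_0=K_1=1$, so that $\theta_0=\theta_1=q$. Then \eqref{eq:rel} says that the generators commute. Put $v_r^{(0)}=q^rv_r^+$ and $v_r^{(1)}=v_r^-$. Rescaling the variables $z_a$ with $i_a=0$ turns \eqref{eq:W} into \eqref{eq:V}, and gives $W_{(\la,\mu)}=q^{|\la|}V_{\la,\mu}$. We recover \eqref{eq:CLR}.
\item For $m=1$, the substitution $v_r^{(0)}=q^rv_r$ and $\theta_0=q^2\theta$ gives \cite[Theorem C]{LRW25}.
\item For $m=\infty$, listing the parts by increasing $i$ removes all lowering operators. So $W_\bla$ is an ordered product of classical HL functions, in agreement with \cite{T06,SY18}. For $2\le m<\infty$, no list removes them when all $\la^i$ are nonempty.
\item For $m\ge3$ we have $[v_1^{(i)},v_1^{(i-1)}]=(1-t)\theta_i$. Hence, at $K_i=1$, the derived Hall algebra has no nonzero commutative quotient.
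\end{enumerate}
\end{remark}

\end{document}
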